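\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cN{{\cal N}}
\def\gG{\mathfrak{G}}
\def\gK{\mathfrak{K}}
\def\Ct{Cl_\tau}
\def\hotimes{\mathbin{\hat\otimes}}
\def\ext{{\rm ext}}
\def\inter{{\rm int}}
\def\dist{{\rm dist}}
\def\supp{{\rm supp}\,}
\def\re{{\rm Re}\,}

\begin{document}

\title{Green's formula and the index theorem\\ on manifolds with a tangent Lie structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kasparov's $K$-homological index theorem for h-elliptic operators on manifolds with a tangent Lie structure, including the odd and the equivariant cases. The $KK$-products involved are identified by two inequalities. One is elementary algebra, and the other is Green's formula on a ball. Neither Poincar\'e duality nor Bott periodicity is used: the only index we compute is the Euler characteristic of a ball.
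\end{abstract}

\section{Introduction}

A tangent Lie structure on a manifold $X$ attaches a Lie group $\gG_x$ to each point $x$. A cosymbol $\sigma$ is a family of convolution operators on these groups, and gluing small pieces of them produces an operator $F$ on $X$. The main theorem of Kasparov's paper \cite{Ka24} (theorem 8.4 there) says that in the h-elliptic case the $K$-homology class of $F$ is the product of the class of $\sigma$ with a Dolbeault element:
$$[F]=[\sigma]\otimes_{C^*_r(\gG(X))}[\cD_X].$$

For filtered manifolds, formulas of this kind have been obtained by deforming groupoids and reducing to the elliptic case \cite{vE,Moh,GK}. The proof in \cite{Ka24} is much shorter, and it is the only one we know in general. Following \cite{Ka16}, it multiplies a class $\beta$, supported near the diagonal of $X\times X$, by $[F]$ and by the Dirac element $[d_X]$, in the two possible orders. It has two substantial steps. The product with $[F]$ is computed by a homotopy which freezes the coefficients of $F$ inside the calculus of operator integrals. The product with $[d_X]$ is imported from the duality theorem 4.8 of \cite{Ka88}, a curved and parametrized form of Bott periodicity.

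\medskip

We keep Kasparov's idea of multiplying in two orders, and replace each of the two steps by an inequality.

First, coefficients need not be frozen. If $a,b$ are self-adjoint, $b^2=1$ and $\|a-b\|\le1$, then
$$ab+ba=a^2+1-(a-b)^2\ge0 .$$
Near the diagonal this applies to $\sigma$ and $F$. Positivity of an anticommutator is what the Connes--Skandalis criterion asks for, so $F$ itself can be put into the product formula in place of its cosymbol. We need nothing about operator integrals beyond their definition, and no estimates on the exponential map.

Second, the duality theorem is not needed. Take $d+d^*$ on a geodesic ball with the absolute boundary condition. In Green's formula for its anticommutator with the radial field, the boundary term is a square. By the same criterion, this boundary value problem represents the product of $\beta$ with $[d_X]$. Its kernel consists of the constants, so the product is $1$. This works directly in the curved metric.

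\medskip

The proof relies only on the formal properties of the $KK$-product and on classical Hodge theory, both recalled in section 2. No result proved in \cite{Ka24} is used. Several devices are borrowed. Lemma 3.3 is an instance of Simonenko's local principle \cite{Sim}. The resolvent integral comes from \cite{BJ}, and lemma 2.3 is a variant of Kucerovsky's argument \cite{Kuc} (see also \cite{vdD}). Lemma 4.1 is a standard fact of coarse geometry \cite{Roe}; the same use of level sets appears in \cite{Ka24}, 2.3. Boundary value problems as $K$-cycles go back to \cite{BDT}.

Section 3 defines cosymbols and their operators and proves the first inequality. Section 4 introduces the $KK$-elements and proves the second. The index theorem is in section 5. Section 6 explains two places where the wording of \cite{Ka24} has to be made precise for the theorem to be true.

\section{Operator techniques}

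Throughout, $X$ is a complete Riemannian manifold, and a second countable locally compact group $G$ (possibly trivial) acts on it properly and isometrically. All data and all choices are $G$-invariant. We identify vectors with covectors. $\Ct(X)$ is the algebra of $C_0$-sections of the complex Clifford bundle, with $v^2=|v|^2$, and $c(v)$ is Clifford multiplication by $v$.

Commutators are graded. For operators on a Hilbert module over $C_0(X)$ or $\Ct(X)$, we write $T\equiv T'$ if $a(T-T')$ is compact for all $a\in C_0(X)$. A closed subset of a bundle over $X$ is \emph{proper} if its part over each compact subset of $X$ is compact.

\medskip

We use the associativity of the $KK$-product, the commutativity of the exterior product (\cite{Ka88}, 2.14), and the following criterion (\cite{CS}, appendix A; \cite{Sk}; for group actions, \cite{Ka88}, section 2). All algebras in it are separable.

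\begin{theo}
$1^{\rm o}$ Two cycles $(\cM,S)$ and $(\cM,S')$ with the same action of an algebra $A$ have the same class if $a[S,S']a^*\ge0$ modulo compact operators for all $a\in A$.

$2^{\rm o}$ Let $(\cM_1,S_1)$ and $(\cM_2,S_2)$ be cycles for $KK^G(A,B)$ and $KK^G(B,C)$. For $e\in\cM_1$, let $T_e:\cM_2\to\cM_1\hotimes_B\cM_2$ be the map $\xi\mapsto e\otimes\xi$. There is a cycle $(\cM_1\hotimes_B\cM_2,S)$ with the following two properties, and every such cycle represents the product.

\emph{Connection:} $ST_e-(-1)^{\deg e}T_eS_2$ and $S^*T_e-(-1)^{\deg e}T_eS_2^*$ are compact for all homogeneous $e$.

\emph{Positivity:} $a[S_1\hotimes1,S]a^*\ge0$ modulo compact operators for all $a\in A$.
\end{theo}

We also need Hodge theory with the absolute boundary condition (\cite{Tay}, chapter 5, section 9).

\begin{theo}
On a compact Riemannian manifold with boundary and outer unit normal $n$, the operator $d+d^*$ is self-adjoint on the domain of $H^1$-forms $u$ satisfying $\inter(n)u=0$ on the boundary. Its kernel is isomorphic to the de Rham cohomology of the manifold.
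\end{theo}

For a self-adjoint operator $D$ on a Hilbert space, the spectral theorem gives the strongly convergent integral
\begin{equation}\label{int}
D(1+D^2)^{-1/2}=\frac1\pi\int_0^\infty\big((D+is)^{-1}+(D-is)^{-1}\big)\,d\lambda,\qquad s=\sqrt{1+\lambda^2}.
\end{equation}

\begin{lem}
Put $P=D(1+D^2)^{-1/2}$. Let $c$ be bounded and self-adjoint, and suppose that $2\re\langle Du,cu\rangle\ge-C\|u\|^2$ on the domain of $D$. Then $cP+Pc\ge-C(1+D^2)^{-1/2}$.
\end{lem}

\begin{proof}
Let $u=(D\pm is)^{-1}v$. Since $\langle u,cu\rangle$ is real,
$$2\re\langle cv,u\rangle=2\re\langle Du,cu\rangle\ge-C\|u\|^2=-C\langle v,(D^2+s^2)^{-1}v\rangle .$$
Add over the two signs and integrate as in (\ref{int}).
\end{proof}

\section{Cosymbols and their operators}

\subsection{Main definitions}

The definitions of this subsection are those of \cite{Ka24}, sections 4, 5 and 8.

A \emph{tangent Lie structure} consists of a smooth bundle $\gG(X)=\{\gG_x\}$ of simply connected Lie groups, a smooth subbundle $\{\gK_x\}$ of maximal compact subgroups, and a smooth family of linear isomorphisms ${\rm Lie}(\gG_x)/{\rm Lie}(\gK_x)\simeq T_xX$. The algebra $A=C^*_r(\gG(X))$ acts by left convolution on the Hilbert $C_0(X)$-module $L=\{L^2(\gG_x)\}$.

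Let $Z$ be a graded Hermitian bundle on $X$ with a fiberwise even unitary action of the groups $\gK_x$. Put
$$H=L^2(X,Z),\qquad \cE=(Z\otimes_{C_0(X)}A)^{\gK},\qquad \cH=\cE\otimes_AL,$$
where $\gK_x$ acts on $A$ from the left. The fiber $\cH_x$ consists of the $L^2$-functions $u:\gG_x\to Z_x$ with $u(kg)=ku(g)$ for $k\in\gK_x$. These are sections of a vector bundle over $M_x=\gK_x\backslash\gG_x$. Let $M$ be the bundle of the spaces $M_x$. We also view functions on $M$ as functions on $\gG(X)$.

If $e\in\cE$ and $f\in C_0(M)$ are continuous with compact support, then $fT_e:L\to\cH$ has a continuous, compactly supported kernel. By density,
\begin{equation}\label{rellich}
fT_e\ \hbox{ and }\ f\cdot(k\otimes1)\ \hbox{ are compact for all } f\in C_0(M),\ e\in\cE,\ k\in\cK(\cE).
\end{equation}

The exponential maps of $M_x$ and $X$ identify a neighborhood of the base point of $M_x$ with a neighborhood of $x$ in $X$. We fix such an identification, and a unitary identification of the vector bundles over it, continuously in $x$. Thus a neighborhood of the base points in $M$ becomes a neighborhood of the diagonal in $X\times X$, with $(x,y)$ lying in $M_x$. After correcting by the square root of the Jacobian, the sections of $\cH$ supported there become sections of $C_0(X,H)$. Fix a real bounded continuous function $\nu$ which has proper support in this neighborhood and equals $1$ near the diagonal.

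\begin{defi}
An h-elliptic cosymbol is an odd self-adjoint $\sigma\in\cL(\cE)$, with $a(\sigma^2-1)\in\cK(\cE)$ for all $a\in C_0(X)$, whose action on $\cH$ has the following properties.

$1^{\rm o}$ Pseudolocality: $[\sigma,f]\in\cK(\cH)$ for all $f\in C_0(M)$.

$2^{\rm o}$ Over each compact subset of $X$, $\sigma$ is a norm limit of convolution operators whose kernels have compact support in $\gG(X)$.

$3^{\rm o}$ Norm-continuity: the operators $F(x)=\nu_x\sigma_x\nu_x\in\cL(H)$ depend norm-continuously on $x$.
\end{defi}

Condition $2^{\rm o}$ covers both classes admitted in \cite{Ka24}, section 5.1: compactly supported kernels and, for abelian groups, symbols whose first derivatives vanish at infinity (such symbols are uniformly continuous). It is also stable under adding elements of $\cK(\cE)$.

Let $Q$ be the algebra of operators on $H$ commuting with $C_0(X)$ modulo $\cK(H)$. Let $\cK_{lc}$ be its ideal of operators $T$ with $C_0(X)T\subset\cK(H)$. By $1^{\rm o}$, all $F(x)$ lie in $Q$.

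\begin{defi}
An odd self-adjoint $F\in Q$ is an h-elliptic operator with cosymbol $\sigma$ if, in $Q/\cK_{lc}$, it is the limit as $\epsilon\to0$ of the Riemann sums $\sum_i\alpha_iF(x_i)\alpha_i$. Here $\sum_i\alpha_i^2=1$ is a locally finite partition of unity, and $\|F(y)-F(x_i)\|\le\epsilon$ for $y\in\supp\alpha_i$.
\end{defi}

In the odd case, $Z$ is ungraded and the word `odd' is dropped from both definitions.

\subsection{The first inequality}

Let $W$ be the set of pairs $(x,y)$ in the interior of $\{\nu=1\}$ with $\|F(x)-F(y)\|<1$. It is an invariant open neighborhood of the diagonal. Put $W_x=\{y:(x,y)\in W\}$.

\begin{lem}
We have $F^2-1\in\cK_{lc}$, so $(H,F)$ defines a $K$-homology class $[F]$. For each $x$ and each real $f\in C_0(W_x)$,
$$f\,\big(F(x)F+FF(x)\big)\,f\ge0\quad\hbox{modulo }\cK(H).$$
\end{lem}

\begin{proof}
Both claims can be checked in each irreducible representation $\pi$ of $Q/\cK(H)$, and only those $\pi$ which do not vanish on $C_0(X)$ matter. Since $C_0(X)$ is central, $\pi$ restricts on it to evaluation at some point $y$. In particular $\pi$ vanishes on $\cK_{lc}$.

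A Riemann sum is sent to $\sum_i\alpha_i(y)^2\pi(F(x_i))$, which is within $\epsilon$ of $\pi(F(y))$. Hence $b=\pi(F)$ equals $\pi(F(y))$. Choose $\varphi\in C_c(W_y)$ with $\varphi(y)=1$. By pseudolocality and (\ref{rellich}), $\varphi(F(y)^2-1)$ is compact. Therefore $b^2=1$, which is the first claim.

If $y\notin W_x$, then $\pi(f)=0$. If $y\in W_x$, then $a=\pi(F(x))$ satisfies $\|a-b\|<1$, and $ab+ba=a^2+1-(a-b)^2\ge0$.
\end{proof}

\section{Basic $KK$-elements}

\subsection{The Dirac and Dolbeault elements}

Let $\Lambda$ be the complex exterior bundle of $X$, with $c(v)=\ext(v)+\inter(v)$, and let $D_X=d+d^*$. The \emph{Dirac element} $[d_X]\in KK^G(\Ct(X),\C)$ is the class of $D_X(1+D_X^2)^{-1/2}$ on $L^2(X,\Lambda)$. The symbol of $D_X$ is a multiple of $\ext(\xi)-\inter(\xi)$, which anticommutes with every $c(v)$. So $[D_X,b]$ is a bundle map for every smooth Clifford section $b$.

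The Dolbeault element is defined in \cite{Ka24}, 7.3--7.6, by means of a \emph{special field}. Written in the invariant frame, this is a continuous map $\eta$ on $M$, taking $M_x$ to $T_xX$, with these properties:

\smallskip
$1^{\rm o}$ $|\eta|=1$ outside a proper set, and $\eta(hg)-\eta(g)\to0$ as $g\to\infty$, uniformly for $h$ in compact subsets of $\gG(X)$.

$2^{\rm o}$ $\eta$ vanishes only at the base points, and near them it points outwards: for $y\ne x$ close to $x$, the vector $\eta(x,y)$ makes an acute angle with the geodesic from $x$ to $y$.
\smallskip

\noindent For example, if $\gG_x=T_xX$ one can take $\eta(v)=v/\max(1,|v|)$. The field is part of the statement of the index theorem, and our proof applies to any field with these two properties. One puts
$$[-\eta]=\big(L\hotimes_{C_0(X)}\Ct(X),\,-c(\eta)\big)\in KK^G(A,\Ct(X)),$$
$$[\cD_X]=[-\eta]\otimes_{\Ct(X)}[d_X]\in KK^G(A,\C).$$
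By (\ref{rellich}), changing the field on a proper set does not change the class $[-\eta]$.

\begin{lem}
Let $\zeta$ be a continuous field which equals $-\eta$ outside a proper set. Then $[\sigma,c(\zeta)]\equiv0$. The same holds with an element of $A$ in place of $\sigma$.
\end{lem}

\begin{proof}
Work over a small compact subset of $X$, and let $f$ be a component of $\zeta$ in an orthonormal frame. For $\chi\in C_c(M)$, the operator $[f,\sigma\chi]=f[\sigma,\chi]-[\sigma,f\chi]$ is compact. So it suffices to make $[f,\sigma(1-\chi)]$ small by a choice of $\chi$ with $0\le\chi\le1$. By 3.1, $2^{\rm o}$, we may assume for this estimate that the kernel of $\sigma$ is supported in a compact set $C$.

Choose $\chi$ so that $|f(hg)-f(g)|<\epsilon$ for $h\in C$ and $g\in\supp(1-\chi)$, and put $T=\sigma(1-\chi)$. In a fiber, let $p_k$ be multiplication by the characteristic function of $\{k\epsilon\le f<(k+1)\epsilon\}$. Then $p_lTp_k=0$ for $|k-l|\ge2$. The step function $f'=\epsilon\sum_kkp_k$ is within $\epsilon$ of $f$, and
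$$[f',T]=\epsilon\sum_kp_{k+1}Tp_k-\epsilon\sum_kp_{k-1}Tp_k .$$
Each of the two sums has norm at most $\|T\|$. Hence $\|[f,T]\|\le4\epsilon\|\sigma\|$. The argument applies unchanged to elements of $A$.
\end{proof}

\subsection{The local element and the second inequality}

For a positive function $r$ on $X$, put $t=\dist(x,y)/r(y)$. Let $n(x,y)\in T_xX$ be the gradient of $\dist(x,y)$ in the variable $x$. Using an invariant partition of unity, choose a smooth invariant $r\le1$ so small that $2r$ is less than the injectivity radius, $\{t\le2\}\subset W$, and $\langle n,-\eta\rangle>0$ for $0<t\le2$.

Take a smooth function $\psi:[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ on $[1/2,1]$. Define a field $\zeta$ on $M$ by
$$\zeta=\begin{cases}\psi(t)\,n&\hbox{for }t\le1,\\ \hbox{the unit vector along }(2-t)n-(t-1)\eta&\hbox{for }1\le t\le2,\\ -\eta/|\eta|&\hbox{elsewhere.}\end{cases}$$
It equals $-\eta$ outside a proper set, so $c(\zeta)$ also represents $[-\eta]$. It has length $1$ outside $\{t\le1/2\}$.

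Let $U=\{t<1\}\subset X\times X$. Let $B$ be the ideal of sections vanishing outside $U$ in $\Ct(X)\otimes C_0(X)$. Here $x$ is the variable of the first factor and $y$ that of the second. Put
$$\beta=(B,c(\zeta))\in KK^G\big(C_0(X),\,\Ct(X)\otimes C_0(X)\big).$$
A function $a\in C_0(X)$ may act on $B$ either as $a(x)$ or as $a(y)$. The class is the same: evaluation of $a$ along the geodesic from $x$ to $y$ is a homotopy, because $r\le1$ and $X$ is complete.

\begin{prop}
$\beta\otimes_{\Ct(X)}[d_X]=1\in KK^G(C_0(X),C_0(X))$.
\end{prop}

\begin{proof}
Let $a$ act as $a(y)$. The module of the product is the field $\cN=\{L^2(U^y,\Lambda)\}$, where $U^y$ is the ball with center $y$ and radius $r(y)$. Let $D_y$ be the operator of theorem 2.2 on the closure of $U^y$, and put $P_y=D_y(1+D_y^2)^{-1/2}$.

\emph{The class of $(\cN,P)$ is $1$.} Locally in $y$, identify $U^y$ with the unit ball by rescaled normal coordinates. Trivialize $\Lambda$ by radial parallel transport, and absorb the volume density. Since $n$ is radial, the domain of $D_y$ becomes a fixed subspace of $H^1$. The operators $D_y\pm is$ are then norm-continuous families of isomorphisms from this subspace onto $L^2$. So their inverses are norm-continuous families of compact operators on $L^2$, and $(\cN,P)$ is a cycle.

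By theorem 2.2, $\ker D_y$ consists of the constant functions. Since its dimension does not vary, the rest of the spectrum stays away from $0$ locally uniformly in $y$. Thus $P\equiv{\rm sign}\,D$. The cycle $(\cN,{\rm sign}\,D)$ is the sum of a degenerate cycle and the even module $\ker D\simeq C_0(X)$.

It remains to verify the two conditions of theorem 2.1, $2^{\rm o}$.

\emph{Connection.} Let $b\in B$ be smooth, homogeneous and compactly supported in $U$. Then $T_b$ is multiplication by $b$, and it maps the domain of $D'=(-1)^{\deg b}D_X$ into that of $D_y$. The operator $R=D_yb-bD'$ is a compactly supported bundle map, and
$$(D_y\pm is)^{-1}b-b(D'\pm is)^{-1}=-(D_y\pm is)^{-1}R\,(D'\pm is)^{-1}.$$
The right side is a compact operator between the Hilbert modules, of norm at most $\|R\|/s^2$. Integrating as in (\ref{int}) gives the connection condition.

\emph{Positivity.} Put $c=c(\zeta)$. On the closed ball, $R_y=D_Xc+cD_X$ is a bundle map, whose norm $C_y$ is locally bounded in $y$. Green's formula for $H^1$-forms reads
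$$\langle D_Xu,w\rangle-\langle u,D_Xw\rangle=\int_{\partial U^y}\big\langle\ext(n)u-\inter(n)u,\;w\big\rangle .$$
Take $u$ in the domain of $D_y$ and $w=cu$. On the boundary $\zeta=n$ and $\inter(n)u=0$, so $w=\ext(n)u$ there. Therefore
$$2\re\langle D_yu,cu\rangle=\langle u,R_yu\rangle+\int_{\partial U^y}|\ext(n)u|^2\ \ge\ -C_y\|u\|^2 .$$
By lemma 2.3, $[c,P_y]\ge-C_y(1+D_y^2)^{-1/2}$. Since $(1+D^2)^{-1/2}\equiv0$, this is the positivity condition.
\end{proof}

\section{The index theorem}

The pair $(\cE,\sigma)$ defines the cosymbol class $[\sigma]\in KK^G(C_0(X),A)$. (It lies in the group ${\cal R}KK^G(X;C_0(X),A)$, but only its image in $KK^G$ enters the index formula.)

\begin{theo}[Kasparov]
Let $X$ be a complete Riemannian manifold with a tangent Lie structure, and let $G$ act properly and isometrically, preserving this structure. If $F$ is a $G$-invariant h-elliptic operator with cosymbol $\sigma$, then, in both the even and the odd case,
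$$[F]=[\sigma]\otimes_{C^*_r(\gG(X))}[\cD_X]\in K^*_G(C_0(X)).$$
\end{theo}

\begin{proof}
We treat the even case first. The function $\rho=(1-|\zeta|^2)^{1/4}$ is supported in $\{t\le1/2\}\subset W$. Hence $\rho F\rho$, with $F$ acting in the variable $y$, is an operator on $\cH$. On $\cM=\cH\hotimes_{C_0(X)}\Ct(X)$ consider
$$S=c(\zeta)+\rho F\rho .$$
Since $F\in Q$, we have $[c(\zeta),\rho F\rho]\equiv0$. By lemma 3.3, $(\rho F\rho)^2\equiv\rho^4$. So $S^2\equiv|\zeta|^2+\rho^4=1$, and $(\cM,S)$ is a cycle. We show that it represents two products.

\smallskip
\emph{It represents $[\sigma]\otimes_A[-\eta]$.} The module of this product is $\cM$. Locally over $X$, the map $T_e$ is a column of elements of $A$, so $c(\zeta)$ is a connection by lemma 4.1. The operator $\rho F\rho T_e$ is compact by (\ref{rellich}). Hence $S$ is a connection. By lemma 4.1 and pseudolocality,
$$[\sigma,S]\equiv[\sigma,\rho F\rho]\equiv\big\{\rho_x\big(F(x)F+FF(x)\big)\rho_x\big\}_{x\in X}.$$
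This family is norm-continuous. By lemma 3.3, its negative part consists of compact operators, and so is $\equiv0$. Theorem 2.1, $2^{\rm o}$, applies.

\smallskip
\emph{It represents $\beta\otimes_{C_0(X)}[F]$.} Let $a\in C_0(X)$ act on $B$ as $a(x)$. The module of this product is $\cM_U=\overline{C_0(U)\cM}$. The operator $S$ preserves $\cM_U$, and $S^2-1$ is supported in $\{t\le1/2\}$. Therefore the module of paths $[0,1]\to\cM$ starting in $\cM_U$ is a homotopy from $(\cM_U,S)$ to $(\cM,S)$.

Let $S'$ be an operator for the product, as in theorem 2.1, $2^{\rm o}$. The connection condition gives $S'\rho\equiv\rho F$ and $\rho S'\equiv F\rho$. Hence
$$[S,S']\equiv[c(\zeta),S']+2\rho^2 .$$
The first term satisfies the positivity condition by the choice of $S'$, and the second is positive. By theorem 2.1, $1^{\rm o}$, the operators $S$ and $S'$ define the same class.

\smallskip
Associativity, commutativity of the exterior product and proposition 4.2 now give
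\begin{align*}
[\sigma]\otimes_A[\cD_X]&=\big(\beta\otimes_{C_0(X)}[F]\big)\otimes_{\Ct(X)}[d_X]\\
&=\big(\beta\otimes_{\Ct(X)}[d_X]\big)\otimes_{C_0(X)}[F]=[F].
\end{align*}

In the odd case, the classes $[\sigma]$ and $[F]$ are by definition obtained by tensoring the modules with the Clifford algebra $Cl_1$ and multiplying the operators by its generator. This does not change squares or anticommutators. The same proof applies, with $Cl_1$ as an additional coefficient algebra.
\end{proof}

\section{Remarks on the assumptions}

\begin{rem}{\rm
We read all conditions on a cosymbol as holding locally uniformly in $x$. In particular, definition 5.1 of \cite{Ka24} asks for norm-continuity of $F(x)$ modulo compact operators, whereas the integral of section 2.2 there is defined for norm-continuous families. If the compact error is continuous in $x$, the two conditions coincide with 3.1, $3^{\rm o}$. If it is arbitrary, the index formula is false, as the following example shows.

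Take $X=\R/\Z$, $\gG_x=\R$ and $Z=\C\oplus\C$. Let $\theta$ be smooth, equal to $0$ near $0$ and to $1$ on $[1/2,\infty)$. Consider the odd symbol with off-diagonal entries $u,\bar u$, where $u$ is smooth, $u=1$ for $\xi\le0$, and $u(x,\xi)=\exp(2\pi i\theta(x\xi))$ for $\xi\ge1$, $0\le x\le1$. For each fixed $x$ we have $u=1$ for large $|\xi|$. Modulo compact operators, $F(x)$ is therefore the family given by a constant symbol, and $[F]=0$. But $u$ has winding number $1$ on the circle $\xi=1$. So $[\sigma]$ is the symbol class of a Toeplitz operator of index $\pm1$.
}\end{rem}

\begin{rem}{\rm
The module and the sign of our $[-\eta]$ are those used in the proof of theorem 8.3 of \cite{Ka24}. There the product with $[\sigma]$ lives on $\cH\hotimes\Ct(X)$ and involves minus the outward radial field. The paragraph before definition 7.4 of \cite{Ka24} also restricts to $\gK_x$-invariant vectors in $L^2(\gG_x)$. This makes no difference when $\gK_x$ is trivial, for instance on filtered manifolds. In general it must be omitted, since the invariants are already taken by tensoring with $\cE$. Otherwise, for $\gG_x=SU(2)\times\R^m$ and $Z=\C^2\otimes Z_0$ with the standard action on $\C^2$, the right side of the formula would always vanish, while $F=1\otimes F_0$ has class $2[F_0]$.
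}\end{rem}

\end{document}
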